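\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cJ{\mathscr{J}}
\def\cK{\mathscr{K}}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}

\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{sett}[lemm]{Setting}

\begin{document}
\title[On the tricanonical and tetracanonical maps]{On the tricanonical and tetracanonical maps of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Lahoz and Tirabassi: if $X$ has maximal Albanese dimension, then $|4K_X|$ defines the Iitaka fibration, and $|3K_X|$ is birational when $X$ is of general type.
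Both statements follow from one criterion, with no induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}
The pluricanonical maps of a complex variety of maximal Albanese dimension stabilize at a step which does not depend on the dimension.

Chen and Hacon \cite{CH1,CH2} studied these maps by means of generic vanishing, and proved that $|3K_X|$ is birational if $X$ is of general type and $\chi(X,\omega_X)>0$.
Jiang \cite{J1} obtained the Iitaka fibration from $|5K_X|$, and Tirabassi \cite{Ti} proved that $|4K_X|$ is birational in the general type case.
The sharp result is due to Jiang, Lahoz and Tirabassi \cite{JLT}.
We give a new proof of it, twists included, in Theorems \ref{thm:three} and \ref{thm:four}.

\begin{theAlph}\label{thmA}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension and let $P\in\Pic^0(X)$.
\begin{enumerate}
\item If $|2K_X+P|\neq\emptyset$, for instance if $P=0$, then $|4K_X+P|$ induces the Iitaka fibration of $X$.
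\item If $X$ is of general type, then $|3K_X+P|$ induces a birational map.
\end{enumerate}
\end{theAlph}
Neither number can be lowered, as Example \ref{ex} and curves of genus $2$ show.

The proof imitates that of Lefschetz's theorem on the third power of an ample line bundle on an abelian variety.
Take $m=3$ in case (1) and $m=2$ in case (2).
For each component $Q+S$ of $V^0(\omega_X)$, we write $mK_X+P$ as a sum of two line bundles which remain effective under all twists by $S$.
Then $(m+1)K_X+P$ is a sum of three such bundles.
Lefschetz's argument (Lemma \ref{lem:lefschetz}) shows that the image $W$ of $|(m+1)K_X+P|$ has dimension $\kappa(X)$ and maximal Albanese dimension.
The trace map then shows that the base of the Iitaka fibration has degree one over $W$ (Lemma \ref{lem:trace}).
For $m=3$ the decomposition is just $(K_X+Q)+(2K_X+P-Q)$.
For $m=2$ it is provided by Lemmas \ref{lem:N} and \ref{lem:nonvanishing}.

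The proof in \cite{JLT} is an induction on the dimension, carried out once for each statement.
It takes the case $\chi(X,\omega_X)>0$ from \cite{CH2}, extends pluricanonical forms from the fibres of a special fibration, and separates points on the base by means of Galois covers and $M$-regularity.
None of these steps is needed here.
We use instead the theorem of Chen and Hacon \cite{CH1} which computes $\kappa(X)$ from $V^0(\omega_X)$.
We do keep two ideas of \cite{JLT}, and prove them in the form we need.
The divisor of Lemma \ref{lem:N} plays the role of the bundle of \cite[Lem.~3.3]{JLT}, and Lemma \ref{lem:nonvanishing} adapts the Euler characteristic argument in the proof of \cite[Thm.~4.1]{JLT}.

The closest earlier argument without induction is Jiang's \cite[Thm.~3.1]{J2}, which also allows positive-dimensional Albanese fibres.
It has the same outline as our Proposition \ref{prop:criterion}: the tricanonical map is generically finite, a map to an abelian variety factors through it, and the splitting of a direct image forces it to have degree one.
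That argument uses the Chen--Jiang decomposition \cite{CJ,PPS} and continuous global generation, and it gives (2) only for general $P$.

\subsection*{Notation}
Varieties are complex and projective.
Throughout, $X$ is smooth, of dimension $n$ and of maximal Albanese dimension, with Albanese morphism $a_X:X\to A_X$.
For a coherent sheaf $\cF$ on $X$ we put
\begin{equation*}
V^i(\cF)=\{\alpha\in\Pic^0(X)\mid H^i(X,\cF\otimes\alpha)\neq0\}.
\end{equation*}
For an abelian subvariety $S\subseteq\Pic^0(X)$, we let $f_S:X\to\widehat S$ be the composition of $a_X$ with the dual quotient $A_X\to\widehat S$.

Line bundles are often written additively.
A line bundle is \emph{effective} if it has a non-zero section, and $L\preceq L'$ means that $L'-L$ is effective.
If $L$ is effective, $\varphi_L$ is the map defined by $|L|$ and $\C(L)\subseteq\C(X)$ is the field generated by the ratios of sections of $L$.
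Thus $L\preceq L'$ implies $\C(L)\subseteq\C(L')$.
The multiplier ideal of an effective $\Q$-divisor $\Delta$ is denoted by $\cJ(\Delta)$.

\section{Preliminaries}
We first state the results that we quote.

\begin{theo}\label{thm:structure}
The following statements hold for $X$.
\begin{enumerate}
\item Every irreducible component of $V^0(\omega_X)$ is a translate $Q+S$ of an abelian subvariety $S\subseteq \Pic^0(X)$ \cite[Thm.~0.1]{GL2}.
If it has codimension $k$, then it is contained in $V^k(\omega_X)$ \textup{(}\cite[proof of Thm.~3]{EL}, \cite[Prop.~3.15]{PP}\textup{)}.
\item The sum of these subvarieties $S$ has codimension $n-\kappa(X)$ in $\Pic^0(X)$ \cite[Thm.~1]{CH1}.
\item The base of the Iitaka fibration has maximal Albanese dimension, and a general fibre is birational to an abelian variety \textup{(}\cite{Ka}, see \cite[Prop.~2.1]{HP}\textup{)}.
\end{enumerate}
\end{theo}

\begin{theo}[Koll\'ar]\label{thm:kollar}
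Let $h:Y\to W$ be a surjective morphism of smooth varieties.
Let $L\equiv h^*H+\Delta$ be a line bundle, where $H$ is a nef and big $\Q$-divisor and $\Delta$ is an effective $\Q$-divisor.
Then $H^i(W,h_*(\omega_Y\otimes L\otimes\cJ(\Delta)))=0$ for $i>0$.
\end{theo}
This is \cite[Cor.~10.15]{Ko}, applied on a log resolution.
For $h=\mathrm{id}$ it is Nadel vanishing.

\begin{theo}[Hacon]\label{thm:hacon}
Let $\cF$ be a coherent sheaf on an abelian variety $B$.
Suppose that $H^i(B',\mu^*\cF\otimes H')=0$ for all $i>0$, all isogenies $\mu:B'\to B$ and all ample line bundles $H'$ on $B'$.
Then $H^i(B,\cF\otimes\beta)=0$ for $i>0$ and general $\beta\in\Pic^0(B)$.
\end{theo}
See \cite[Thm.~1.2 and Cor.~3.2]{Ha} or \cite[Thm.~A]{PP}.
The vector bundles against which vanishing is tested there become sums of ample line bundles after an isogeny.

The next three lemmas are standard.

\begin{lemm}\label{lem:forms}
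If a line bundle $N$ has a non-zero map to $\Omega^d_X$, then $N\preceq K_X$.
In particular $K_X$ is effective, and $g^*K_Z\preceq K_X$ for every surjective morphism $g:X\to Z$ to a smooth variety.
\end{lemm}
\begin{proof}
Global $1$-forms generate $\Omega_X^1$ at a general point.
So the wedge product with $n-d$ suitable $1$-forms gives a non-zero map $N\to\omega_X$.
\end{proof}

\begin{lemm}\label{lem:eps}
Let $E$ be an effective integral divisor and $\Delta$ an effective $\Q$-divisor on $X$.
For small rational $\eps>0$, the ideal $\cJ((1-\eps)E+\eps\Delta)$ is independent of $\eps$ and contains $\cO_X(-E)$.
\end{lemm}
\begin{proof}
Let $\rho$ be a log resolution of $E+\Delta$.
For small $\eps>0$, the divisor $\lfloor\rho^*E+\eps\rho^*(\Delta-E)\rfloor$ is independent of $\eps$ and is at most $\rho^*E$.
\end{proof}

\begin{lemm}\label{lem:mukai}
Let $\cF\neq0$ be a torsion-free sheaf on a smooth variety $W$ of maximal Albanese dimension.
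If $H^i(W,\cF\otimes\gamma)=0$ for all $i>0$ and all $\gamma\in\Pic^0(W)$, then $H^0(W,\cF)\neq0$.
\end{lemm}
\begin{proof}
We have $h^0(\cF\otimes\gamma)=\chi(\cF)$ for all $\gamma$.
If this number is zero, then the Fourier--Mukai transform of $Ra_{W*}\cF$ vanishes, so $Ra_{W*}\cF=0$ by \cite[Thm.~2.2]{Mu}.
But $a_{W*}\cF\neq0$, because $a_W$ is generically finite.
\end{proof}

The last lemma will show that a generically finite map is birational.
Such a use of the trace is familiar from the comparison of plurigenera, cf.~\cite{HP}.

\begin{lemm}\label{lem:trace}
Let $h:Z\to W$ be a generically finite surjective morphism of smooth varieties, with $W$ of maximal Albanese dimension.
Let $D$ be a nef and big line bundle on $W$.
If $\deg h>1$, then $K_Z+h^*D$ has two non-zero sections whose ratio is not in $\C(W)$.
\end{lemm}
\begin{proof}
The trace splits the inclusion $\omega_W\to h_*\omega_Z$, so
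\begin{equation*}
h_*(\omega_Z\otimes h^*D)=(\omega_W\otimes D)\oplus\cE,
\end{equation*}
with $\cE$ torsion-free of rank $\deg h-1>0$.
By Theorem \ref{thm:kollar}, both summands satisfy the hypothesis of Lemma \ref{lem:mukai}.
Hence each has a non-zero section, and these two sections are linearly independent over $\C(W)$.
\end{proof}

\section{Sums of moving line bundles and a criterion for the Iitaka fibration}

\begin{defi}
Let $S\subseteq\Pic^0(X)$ be an abelian subvariety.
A line bundle $L$ on $X$ is \emph{$S$-effective} if $L+\beta$ is effective for every $\beta\in S$.
\end{defi}

The following is Lefschetz's argument (see \cite[\S17]{Mum}), with the divisors taken on $S$ rather than on $X$.

\begin{lemm}\label{lem:lefschetz}
Let $L=L_1+\dots+L_r$ be a sum of $S$-effective line bundles.
Then the function field of $f_S(X)$ is algebraic over $\C(L)$ if $r=2$, and it is contained in $\C(L)$ if $r=3$.
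\end{lemm}
\begin{proof}
Let $\cP$ be the pull-back to $X\times S$ of the normalized Poincar\'e bundle on $\widehat S\times S$.
Its restriction $\cP_x$ to $\{x\}\times S$ is the point $f_S(x)$ of $\widehat S=\Pic^0(S)$.
By generic base change, the direct image of $(L_i\boxtimes\cO_S)\otimes\cP$ on $S$ is non-zero.
So for $R$ sufficiently ample on $S$ there are non-zero sections
\begin{equation*}
s_i\in H^0(X\times S,(L_i\boxtimes R)\otimes\cP),\qquad 1\leq i\leq r.
\end{equation*}
For $x$ in a dense open set $U\subseteq X$, each $s_i(x,\cdot)$ is non-zero and defines a divisor $D_i(x)\in|R+\cP_x|$ on $S$.
In particular, $D_1(x)$ determines $f_S(x)$.

Let $\Sigma=\{(\beta_1,\dots,\beta_r)\in S^r\mid\sum\beta_i=0\}$, with projections $p_i:\Sigma\to S$.
On $X\times\Sigma$ the product of the bundles $(\mathrm{id}\times p_i)^*\cP$ is trivial.
Hence $s=\prod_i s_i(x,\beta_i)$ is an element of
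\begin{equation*}
H^0(X,L)\otimes H^0\big(\Sigma,\textstyle\sum_ip_i^*R\big).
\end{equation*}
For $x\in U$ we have $s(x,\cdot)\neq0$.
Therefore $\varphi_L$ is defined at $x$, and the divisor
\begin{equation*}
D(x)=p_1^*D_1(x)+\dots+p_r^*D_r(x)
\end{equation*}
of $s(x,\cdot)$ depends only on $\varphi_L(x)$.

If $r=2$, then $p_1$ is an isomorphism, and the inequality $0\leq p_1^*D_1(x)\leq D(x)$ leaves finitely many choices for $D_1(x)$.
So $f_S$ takes finitely many values on each fibre of $\varphi_L|_U$, which is the first assertion.

If $r=3$, the $p_i$ are smooth with connected fibres, so they pull back prime divisors to prime divisors.
No prime divisor is a pull-back under both $p_i$ and $p_j$ with $i\neq j$, since it would be invariant under $\ker p_i+\ker p_j=\Sigma$.
Thus $D(x)$ determines $D_1(x)$, and $f_S$ is constant on the fibres of $\varphi_L|_U$.
In characteristic zero, this means that $f_S$ factors rationally through $\varphi_L$.
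\end{proof}

\begin{sett}\label{set}
Let $Q_j+S_j$, $1\leq j\leq t$, be the components of $V^0(\omega_X)$.
Theorem \ref{thmA} is birationally invariant, so we assume that the Iitaka fibration is a morphism $g:X\to Z$ to a smooth variety.
Let $\cK\subseteq\Pic^0(X)$ be the group of those $P$ which are trivial on a general fibre $X_z$ of $g$.

Since $X_z$ is birational to an abelian variety, for $m\geq1$ the restriction of $mK_X+P$ to $X_z$ has $h^0=1$ if $P\in\cK$, and $h^0=0$ otherwise.
Hence
\begin{equation}\label{eq:K}
V^0(\omega_X^m)\subseteq\cK,\qquad\text{and}\qquad\C(mK_X+P)\subseteq\C(Z)\ \text{ for }P\in V^0(\omega_X^m).
\end{equation}
In particular, $Q_j+S_j\subseteq\cK$ for all $j$.
\end{sett}

\begin{prop}\label{prop:criterion}
In Setting \ref{set}, fix $m\geq1$.
Suppose that, for every $P\in\cK$ and every $j$, the bundle $mK_X+P$ is a sum of two $S_j$-effective line bundles.
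Then $\C((m+1)K_X+P)=\C(Z)$ for every $P\in\cK$.
\end{prop}
\begin{proof}
Fix $P\in\cK$ and put $L=mK_X+P$.
By Lemma \ref{lem:forms} and \eqref{eq:K},
\begin{equation}\label{eq:fields}
\C(L)\subseteq\C(K_X+L)\subseteq\C(Z).
\end{equation}
Consider $b=(f_{S_1},\dots,f_{S_t}):X\to\prod_j\widehat S_j$.
By Theorem \ref{thm:structure}(2), the kernel of $A_X\to\prod_j\widehat S_j$ has dimension $n-\dim Z$, so $\dim b(X)\geq\dim Z$.

For each $j$, the bundle $L$ is a sum of two $S_j$-effective bundles, and
\begin{equation*}
K_X+L=(K_X+Q_j)+(mK_X+P-Q_j)
\end{equation*}
is a sum of three.
By Lemma \ref{lem:lefschetz}, the function field of $b(X)$ is algebraic over $\C(L)$ and is contained in $\C(K_X+L)$.
So this field and the three fields in \eqref{eq:fields} all have transcendence degree $\dim Z$.

Choose a smooth model $W$ of the field $\C(K_X+L)$ on which $b$ and $\varphi_L$ induce morphisms.
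Both morphisms are generically finite onto their images.
The first shows that $W$ has maximal Albanese dimension.
The second pulls back $\cO(1)$ to a nef and big line bundle $D$.

After blowing up $Z$ and $X$, we have morphisms $X\xrightarrow{g}Z\xrightarrow{h}W$ with $h$ generically finite.
Now $g^*h^*D$ is the moving part of $|mK_X+P|$, so Lemma \ref{lem:forms} gives
\begin{equation*}
g^*(K_Z+h^*D)\preceq(m+1)K_X+P.
\end{equation*}
Thus all ratios of sections of $K_Z+h^*D$ lie in $\C((m+1)K_X+P)=\C(W)$.
By Lemma \ref{lem:trace}, $h$ is birational.
\end{proof}

\section{General type case}
Here we assume that $X$ is of general type, so that $\cK=\Pic^0(X)$.

\begin{theo}\label{thm:three}
For every $P\in\Pic^0(X)$, the map defined by $|3K_X+P|$ is birational.
\end{theo}

Fix a component $Q+S$ of $V^0(\omega_X)$, and write $B=\widehat S$ and $f=f_S:X\to B$.
We have to decompose $2K_X+P$ into two $S$-effective summands.
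The first comes from the argument by which Green and Lazarsfeld \cite{GL2} bound $\dim f(X)$.

\begin{lemm}\label{lem:N}
There are a divisor $N$ on $X$ and an ample divisor $H$ on $B$ such that $N\preceq K_X$, $N\preceq f^*H$, and $N+Q$ is $S$-effective.
\end{lemm}
\begin{proof}
Let $k$ be the codimension of $S$ and let $d=\dim f(X)$.
The fibres of $A_X\to B$ have dimension $k$, so $d\geq n-k$.
Choose holomorphic $1$-forms $\xi_1,\dots,\xi_d$ on $B$ with $\sigma:=f^*(\xi_1\wedge\dots\wedge\xi_d)\neq0$.
Let $N$ be the divisorial part of the zero scheme of $\sigma$.
Then $\cO_X(N)$ is the saturation of $\cO_X\cdot\sigma$ in $\Omega_X^d$, and $N\preceq K_X$ by Lemma \ref{lem:forms}.

By generic smoothness, $\sigma$ has no zeros over a dense open subset of $f(X)$.
So some ample divisor on $B$ contains $f(N)$ but not $f(X)$.
A multiple $H$ of it satisfies $N\preceq f^*H$.

Now let $\alpha\in Q+S$ be general.
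By Theorem \ref{thm:structure}(1) and Serre duality, there is a non-zero class $u\in H^{n-k}(X,\alpha^{-1})$.
By generic base change on $Q+S$, this class extends to first order in every direction $v\in T_0S=f^*H^1(B,\cO_B)$.
The obstruction to such an extension is the cup product with $v$ (see \cite{GL1}), so $u\cup v=0$.

Give $\alpha$ its flat unitary metric.
The conjugate of the harmonic representative of $u$ is a holomorphic form
\begin{equation*}
0\neq\tau\in H^0(X,\Omega_X^{n-k}\otimes\alpha).
\end{equation*}
Each $\tau\wedge f^*\xi_i$ is holomorphic, hence harmonic, and its conjugate represents $u\cup f^*\overline{\xi_i}=0$.
Therefore $\tau\wedge f^*\xi_i=0$ for all $i$.
So at a general point of $X$ the form $\tau$ is divisible by $\sigma$.
As $d\geq n-k$, it follows that $d=n-k$ and that $\tau$ is a section of $\cO_X(N)\otimes\alpha$.

Thus $N+\alpha$ is effective for general $\alpha\in Q+S$, and by semicontinuity for all $\alpha\in Q+S$.
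\end{proof}

The second summand comes from a non-vanishing statement.

\begin{lemm}\label{lem:nonvanishing}
Let $E$ be an effective divisor on $X$ such that $E+f^*H$ is big for some ample divisor $H$ on $B$.
Then $K_X+E+\alpha$ is effective for every $\alpha\in\Pic^0(X)$.
\end{lemm}
\begin{proof}
Write $E+f^*H\sim_{\Q}M+\Delta$, with $M$ an ample and $\Delta$ an effective $\Q$-divisor.
Put $\Delta_\eps=(1-\eps)E+\eps\Delta$, so that $E-\Delta_\eps\equiv\eps(M-f^*H)$.
By Lemma \ref{lem:eps}, the sheaf
\begin{equation*}
\cG=\omega_X(E)\otimes\cJ(\Delta_\eps),\qquad0<\eps\ll1,
\end{equation*}
is independent of $\eps$ and contains $\omega_X$.

Fix $\alpha\in\Pic^0(X)$.
Let $\mu:B'\to B$ be an isogeny and $H'$ an ample line bundle on $B'$.
Let $\nu:X'\to X$ and $f':X'\to B'$ be the projections of $X'=X\times_BB'$.
The class
\begin{equation*}
\nu^*(E+\alpha-\Delta_\eps)+f'^*H'\equiv\eps\,\nu^*M+f'^*(H'-\eps\mu^*H)
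\end{equation*}
is ample for small $\eps$.
Multiplier ideals commute with \'etale pull-back, so Nadel vanishing on each component of $X'$ gives
\begin{equation*}
H^i(X',\nu^*(\cG\otimes\alpha)\otimes f'^*H')=0\qquad\text{for }i>0.
\end{equation*}
Taking $\mu=\mathrm{id}$ and $H'$ sufficiently ample, we get $R^if_*(\cG\otimes\alpha)=0$ for $i>0$ (see \cite[Lem.~4.3.10]{La}).
By flat base change, $f_*(\cG\otimes\alpha)$ then satisfies the hypothesis of Theorem \ref{thm:hacon}.
Hence, for general $\beta\in S$,
\begin{equation}\label{eq:chi}
h^0(X,\cG\otimes\alpha\otimes\beta)=\chi(X,\cG\otimes\alpha\otimes\beta)=\chi(X,\cG).
\end{equation}
For $\alpha=Q$, the left-hand side is at least $h^0(X,\omega_X\otimes Q\otimes\beta)>0$.
So $\chi(X,\cG)>0$.
For arbitrary $\alpha$, \eqref{eq:chi} and semicontinuity now give $h^0(X,\cG\otimes\alpha)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
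Take $N$ and $H$ as in Lemma \ref{lem:N}, and let $E\in|K_X-N|$.
Since $K_X\preceq E+f^*H$, the divisor $E+f^*H$ is big.
By Lemmas \ref{lem:N} and \ref{lem:nonvanishing}, both summands of
\begin{equation*}
2K_X+P=(N+Q)+(K_X+E+P-Q)
\end{equation*}
are $S$-effective, for every $P\in\Pic^0(X)$.
The component $Q+S$ was arbitrary, so Proposition \ref{prop:criterion} applies with $m=2$.
\end{proof}

\begin{rema}
The proof of Proposition \ref{prop:criterion} also shows that $|2K_X+P|$ defines a generically finite map.
For $P=0$ this is a theorem of Chen and Jiang \cite{CJ}.
\end{rema}

\section{Iitaka fibration}
We now allow $X$ to have any Kodaira dimension, and we keep Setting \ref{set}.
This section is independent of the previous one.

\begin{theo}\label{thm:four}
For every $P\in V^0(\omega_X^2)$, the map defined by $|4K_X+P|$ is birationally equivalent to the Iitaka fibration.
\end{theo}

We only need the following known fact (cf.~\cite[Lem.~5.4]{JLT}).

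\begin{lemm}\label{lem:two}
We have $V^0(\omega_X^2)=\cK$.
\end{lemm}
\begin{proof}
One inclusion is in \eqref{eq:K}, so let $P\in\cK$.
As $g$ is the Iitaka fibration, we can write $K_X\sim_\Q g^*H+\Delta$, with $H$ an ample $\Q$-divisor on $Z$ and $\Delta$ effective.
Choose $E\in|K_X|$ and put $\Delta_\eps=(1-\eps)E+\eps\Delta$, so that $K_X\equiv\eps g^*H+\Delta_\eps$.
By Lemma \ref{lem:eps}, for small $\eps>0$ the torsion-free sheaf
\begin{equation*}
\cF=g_*(\omega_X^2\otimes P\otimes\cJ(\Delta_\eps))
\end{equation*}
contains $g_*(\omega_X\otimes P)$, which has rank one.
By Theorem \ref{thm:kollar}, $H^i(Z,\cF\otimes\gamma)=0$ for $i>0$ and $\gamma\in\Pic^0(Z)$.
Since $Z$ has maximal Albanese dimension, Lemma \ref{lem:mukai} gives a non-zero section of $\cF$, hence of $2K_X+P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
For $P\in\cK$ and any $j$, we have $P-Q_j+S_j\subseteq\cK$.
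By Lemma \ref{lem:two}, both summands of
\begin{equation*}
3K_X+P=(K_X+Q_j)+(2K_X+P-Q_j)
\end{equation*}
are therefore $S_j$-effective.
So Proposition \ref{prop:criterion} applies with $m=3$.
\end{proof}

A surface from \cite[17.9.5]{Ko} (see also \cite[\S2]{CH1}) shows why the two cases differ.

\begin{exam}\label{ex}
Let $C\to Z$ be a double cover of an elliptic curve, branched at two points $z_1,z_2$.
Let $X$ be the quotient of $C\times F$, with $F$ an elliptic curve, by the involution which acts as the covering involution on $C$ and as a translation of order two on $F$.
The Iitaka fibration is $X\to Z$, and taking invariant forms gives
\begin{equation*}
H^0(X,mK_X)=H^0\big(Z,\lfloor m/2\rfloor(z_1+z_2)\big).
\end{equation*}
So $|3K_X|$ defines a map of degree two on $Z$.

Here $V^0(\omega_X)=\{0\}\cup(Q+\Pic^0(Z))$ for a point $Q\notin\Pic^0(Z)$ of order two.
For the second component, the construction of Lemma \ref{lem:N} gives $N\sim K_X$, so $E=0$ and $E+f^*H$ is not big.
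The conclusion of Lemma \ref{lem:nonvanishing} fails even on $\cK$, since $K_X+\alpha$ is not effective for $0\neq\alpha\in\Pic^0(Z)$.
\end{exam}

\end{document}
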